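\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PR}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\bx}{\mathbf x}
\newcommand{\bb}{\mathbf b}
\newcommand{\bh}{\mathbf h}
\newcommand{\bw}{\mathbf w}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{All scaling limits of rank-$k$ multiplicative random graphs}
\author{Claude}
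\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine every possible scaling limit of the component masses of multiplicative random graphs with a bounded number of types. Nothing is assumed about the weights or the interaction matrix, and a vertex may carry weight of several types. A fixed point equation gives the correct scale. On this scale every subsequential limit is obtained by merging, for a finite time, finitely many independent rank-1 objects. Each of these is either a family of marked excursions of a thinned L\'evy process or a single giant. Conversely, every such law is a limit. As a special case we extend the three rank-2 limit theorems of Clancy \cite{Clancy} to any number of types.
\end{abstract}

\maketitle

\section{Introduction}

As the edge density of a sparse random graph increases, the graph typically passes from a phase with only small components to a phase with a giant \cite{BJR}. Between the two lies a window in which the largest components remain random after rescaling. Aldous \cite{Aldous} described this window for the Erd\H os--R\'enyi graph. Aldous and Limic \cite{AL} treated edge probabilities $1-\exp(-qw_iw_j)$ and found a whole family of limits, encoded by thinned L\'evy processes.

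These graphs have rank 1. In the rank-$k$ version each vertex $i$ has a weight $x_i\in\R_+^k$, and edges are present independently with
\begin{equation}\label{eq:model}
\PR(i\sim j)=1-\exp(-\la x_i,Qx_j\ra),
\end{equation}
where $Q$ is a symmetric non-negative matrix. When each $x_i$ has one non-zero coordinate, this is the degree-corrected stochastic block model.

Clancy \cite{Clancy} studied that model for $k=2$. He assumed that the weights of each type satisfy the conditions of \cite{AL} and that $Q$ has one of three asymptotic forms. In two of these regimes the limit is again of rank 1. The third extends the interacting regime of Konarovskyi and Limic \cite{KL}.

The question behind \cite{Clancy} is which universality classes exist in higher rank. A list of regimes leaves this open. The entries of $Q$ may live on several scales, a vertex may be a hub for several types, and critical components may coexist with giants.

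We answer the question for the model \eqref{eq:model}, for every $k$ and with no hypothesis on the weights or on $Q$. Theorem \ref{thm:main} identifies the scale of the component masses, describes all their limits, and shows that each law in the description occurs.

\subsubsection*{Organization of the paper}
Section \ref{sec:results} states the results and Section \ref{sec:related} compares them with earlier work. Section \ref{sec:explore} sets up the exploration and proves an a priori bound. Section \ref{sec:config} treats the topology and the continuity of merging. Section \ref{sec:blocks} finds the limits of the irreducible pieces of the graph. The main results are proved in Section \ref{sec:proofs}.

\section{Main Results}\label{sec:results}

Throughout, the variables $\xi_i$ are independent and exponential with mean one. We write $|x|=\sum_s|x_s|$ and $x(C)=\sum_{i\in C}x_i$. Inequalities between vectors are coordinatewise, and dependence on $n$ is usually suppressed.

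\subsection{Rank-1 limits}

Let $\beta\ge0$ and $\lambda\in\R$, and let $\theta\in\ell^3$ be non-negative. With $B$ an independent Brownian motion, put
\begin{equation}\label{eq:W}
\begin{gathered}
W(y)=\sqrt\beta B(y)+\lambda y-\tfrac\beta2y^2+\sum_j\theta_j\big(1_{[\xi_j\le\theta_jy]}-\theta_jy\big),\\
Y(t)=\inf\{y:W(y)<-t\}.
\end{gathered}
\end{equation}
Write $(\beta,\theta)\in\cI$ if $\beta>0$ or $\theta\notin\ell^2$. In this case the non-trivial intervals $[Y(t-),Y(t)]$ are the excursion intervals of $W$ above its running infimum. Their lengths form the sequence $\zeta^{\beta,\theta,\lambda}$.

For finite decreasing sequences $\bw$ with $\sigma_p(\bw)=\sum_iw_i^p$, write $\bw\rightsquigarrow(\beta,\theta)$ if
\[
\sigma_2\to0,\qquad w_j/\sigma_2\to\theta_j\ \text{ for all }j,\qquad \sigma_3/\sigma_2^3\to\beta+\textstyle\sum_j\theta_j^3.
\]
If $(\beta,\theta)\in\cI$ and $q=1/\sigma_2+\lambda$, then the component masses of the rank-1 graph converge in $\ell^2$ to $\zeta^{\beta,\theta,\lambda}$ \cite{AL}.

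\subsection{Rank-$k$ model}

A \emph{configuration} in $\R_+^d$ is a countable family $\bx=(x_i)$ with $\sum_i|x_i|^2<\infty$. Let $\G(\bx,Q)$ be the graph \eqref{eq:model}, and let
\[
\cM(\bx,Q)=\big(x(C):C\text{ a component of }\G(\bx,Q)\big).
\]
This is almost surely a configuration. Indeed, the scalar case is part of \cite[Proposition 5]{Aldous}, and we can compare with the weights $|x_i|$. Any other non-negative mass, such as the number of vertices, can be recorded as an extra coordinate whose row in $Q$ is zero.

Small components can contribute to the $\ell^2$ norm while disappearing from view, so we keep track of them. Let $\mathbb S_d$ be the set of pairs $(\bx,\Sigma)$. Here $\bx$ is a configuration, with labels and zero vectors ignored, and the \emph{dust} $\Sigma$ is a symmetric non-negative matrix. A sequence converges in $\mathbb S_d$ if
\begin{itemize}
\item the measures $\sum_i\delta_{x_i}$ converge vaguely on $\R_+^d\setminus\{0\}$, and
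\item the \emph{Gram matrices} $\Sigma+\sum_ix_ix_i^T$ converge.
\end{itemize}
The space is Polish, and a set is relatively compact exactly when its Gram matrices are bounded. We identify $\bx$ with $(\bx,0)$. Convergence to a limit without dust is convergence in $\ell^2$ after relabelling. A non-negative matrix $L$ acts continuously by $(\bx,\Sigma)\mapsto(L\bx,L\Sigma L^T)$, where $L\bx=(Lx_i)$.

\subsection{The classification}

\begin{definition}
Let $\gamma,\bar z_1,\bar z_2,\ldots\in\R_+^d$ and $\theta_j\ge0$ satisfy $\sum_j|\bar z_j|(|\bar z_j|+\theta_j\wedge1)<\infty$. An \emph{elementary configuration} is one of the following.
\begin{enumerate}
\item[(C)] \emph{Critical.} Here $(\beta,\theta)\in\cI$ and $\lambda\in\R$. Each excursion interval $E$ of $W$ contributes the vector
\[
\operatorname{Leb}(E)\,\gamma+\sum_{j:\ \xi_j/\theta_j\in E}\bar z_j,
\]
and each $j$ with $\theta_j=0$ contributes $\bar z_j$.
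\item[(G)] \emph{Giant.} There is one vector $\gamma+\sum_{j:\xi_j\le\theta_j}\bar z_j$, and each $j$ with $\xi_j>\theta_j$ contributes $\bar z_j$.
\end{enumerate}
\end{definition}

Both families are almost surely square summable; see Section \ref{sec:converse}. Deterministic configurations are the case $\gamma=0$, $\theta=0$ of (G).

Now fix $k$. For each $n$, let $\bx=\bx^{(n)}$ be a finite configuration in $\R_+^k$ in which no coordinate vanishes identically, and let $Q=Q^{(n)}$ be any symmetric non-negative matrix. Let $m=m^{(n)}\in(0,\infty)^k$ be a solution of
\begin{equation}\label{eq:scale}
m_s=\sum_ix_{is}\Big(1-\exp\Big(-\sum_rx_{ir}\big(m_r^{-1}+(Qm)_r\big)\Big)\Big),\qquad s\in[k].
\end{equation}
One always exists (Section \ref{sec:normal}). Put $D_n=\operatorname{diag}(m^{(n)})$ and $\cM_n=\cM(\bx^{(n)},Q^{(n)})$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
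\item[(i)] Every subsequence has a further subsequence along which
\[
D_n^{-1}\cM_n\Longrightarrow\big(L\,\cM(\bb,R),\ \Sigma\big)\qquad\text{in }\mathbb S_k.
\]
Here $\bb$ is a union of at most $k$ independent elementary configurations in $\R_+^d$, with $d\le3k$. The matrices $L,R,\Sigma$ are deterministic and non-negative, and $R$ is symmetric.
\item[(ii)] In every such limit, all diagonal entries of the Gram matrix are almost surely positive.
\item[(iii)] Conversely, let $\bb$ be any finite union of independent elementary configurations in $\R_+^d$. Let $L\in\R_+^{k\times d}$, and let $R\in\R_+^{d\times d}$ be symmetric. Then for some $k'$ there is a sequence of finite rank-$k'$ graphs whose component masses, restricted to the first $k$ coordinates, converge in law in $\ell^2$ to $L\,\cM(\bb,R)$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) say that $m_s$ is always the right scale for coordinate $s$. They give the following at once.

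\begin{corollary}
The sequence $\cM_n$ is tight in $\mathbb S_k$ if and only if $m^{(n)}$ is bounded. If $\cM_n$ converges in law, its limit has the form $(L\,\cM(\bb,R),\Sigma)$ of Theorem \ref{thm:main}(i).
\end{corollary}

\subsection{Block models}

The proof computes the limit from deterministic data. We record one case. Let the vertices of type $s$ have weights $w_i^s$ times the $s$th unit vector, and write $\sigma^s=\sigma_2(\bw^s)$. Suppose that $\bw^s\rightsquigarrow(\beta_s,\theta^s)$, that $\sigma^s/\sigma^1\to1$, and that
\[
Q_{sr}=\frac{K_{sr}}{\sqrt{\sigma^s\sigma^r}}+\Lambda_{sr}+o(1),
\]
where $K$ is symmetric and non-negative. Suppose that each irreducible class $a$ of $K$ has Perron--Frobenius eigenvalue $1$, with positive eigenvector $u^a$, extended by zero to $[k]$. Set
\[
\beta_{(a)}=\sum_s(u_s^a)^3\beta_s,\qquad\lambda_{(a)}=\la u^a,\Lambda u^a\ra,
\]
and let $\theta_{(a)}$ be the union of the sequences $u^a_s\theta^s$.

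\begin{theorem}\label{thm:sbm}
If $(\beta_{(a)},\theta_{(a)})\in\cI$ for every $a$, then $\cM_n\Longrightarrow\cM(\bb,\Lambda')$ in $\ell^2$. Here $\bb$ is the union of independent families $\zeta^{\beta_{(a)},\theta_{(a)},\lambda_{(a)}}u^a$, and $\Lambda'$ is $\Lambda$ with the entries inside each class set to zero.
\end{theorem}

\section{Connections with Related Results}\label{sec:related}

\subsection{The rank-2 regimes}
The three regimes of \cite{Clancy} are cases of Theorem \ref{thm:sbm} with $k=2$. In the classic and nearly bipartite regimes there is one class, so $\Lambda'=0$ and the limit is the one found there. We need neither $\det K\ne0$ nor a rate of convergence for $\sigma^1/\sigma^2$. In the interacting regime there are two classes. We obtain the joint limit of both coordinates, whereas \cite{Clancy} gives the first.

Theorem \ref{thm:main} also covers what lies between and beyond these regimes. For example, take $n$ vertices of weight $n^{-2/3}$ of each of two types, with $Q_{12}=a_n$ and $Q_{11}=Q_{22}=n^{1/3}-a_n+\lambda$. Whenever $1\ll a_n\ll n^{1/3}$, Proposition \ref{prop:critical} with $q_s=n^{1/3}$ gives the limit $\zeta^{2,0,2\lambda}\one$. The marks $\bar z_j$ describe a different effect: a hub of one critical community may also have weight in another community.

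\subsection{Other work}
Giants in multitype graphs are studied in \cite{BJR,KKP}. Brownian limits for irreducible critical kernels are proved in \cite{BBSW,BBBSW,HS}. The last two of these allow kernels of infinite rank, and the first two give metric limits; we do neither. All of these works, like \cite{KL,Clancy}, give sufficient conditions for a particular limit. The model for our result is the rank-1 classification of \cite{AL}. We know of no earlier classification for $k\ge2$.

Several of our tools are borrowed. The threshold construction of Section \ref{sec:explore} is Sellke's \cite{Sellke}. Versions of it underlie the walks of Limic \cite{Limic} and the fields of Clancy, Konarovskyi and Limic \cite{CKL}, which build on \cite{CM}. Near-critical epidemic sizes were identified as first passage times by Martin-L\"of \cite{ML}. Building a graph by merging the components of a subgraph goes back to \cite{Aldous,AL} and is central in \cite{BBSW,KL}. Proposition \ref{prop:merge} extends the continuity results of \cite{Aldous,KL} to vector weights with dust.

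\subsection{Scope}
The model \eqref{eq:model} with $k=2$ contains every symmetric non-negative intensity matrix $A$ of rank $2$. Indeed, all rows of $A$ are non-negative combinations of two extreme rows. This gives $A=XQX^T$ with $X\ge0$ and $Q$ a principal submatrix of $A$. More generally, if $A=UV^T$ where $U,V\ge0$ have $r$ columns, then $A=\frac12(UV^T+VU^T)$ has this form with $k=2r$.

For rank at least $3$, the non-negative rank can be unbounded, and such sequences are not covered here. Also, the parameters of a limit are not unique, and the converse (iii) may use $k'>k$ types.

\section{Exploring the graph}\label{sec:explore}

\subsection{Thresholds}

Let $h_i\ge0$. Hit each vertex $i$ at an independent exponential time of rate $h_i$, and let $S'(t)$ be the union of the components hit before time $t$. Let $S(t)$ be the smallest set $S$ that contains every $i$ with
\begin{equation}\label{eq:sellke}
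\xi_i<th_i+\la x_i,Qx(S)\ra.
\end{equation}
For a finite graph and fixed $t$, replacing $<$ by $\le$ almost surely changes nothing.

\begin{lemma}\label{lem:sellke}
The processes $S$ and $S'$ have the same law.
\end{lemma}

\begin{proof}
In a finite graph both grow by the following rule. A vertex $i$ outside the current set is added at rate $h_i$. Whenever a set $U$ has just been added, each outside vertex $i$ is added at once, independently, with probability $1-\exp(-\la x_i,Qx(U)\ra)$. For $S'$ this holds because each edge is examined once. For $S$ it follows from lack of memory. In an infinite graph both sets are increasing limits of their versions for finite subgraphs.
\end{proof}

\subsection{Normalization}\label{sec:normal}

Let $T_s=\sum_ix_{is}$. For $0<m\le T$, the right side of \eqref{eq:scale} lies between $\sum_ix_{is}(1-e^{-x_{is}/T_s})>0$ and $T_s$. So Brouwer's theorem gives a solution.

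Replacing $(\bx,Q)$ by $(D_n^{-1}\bx,D_nQD_n)$ does not change the graph and makes $m=\one$. We then call the model \emph{normalized}.

For any $q\in(0,\infty)^k$, define
\begin{equation}\label{eq:v}
v_{is}=q_sx_{is},\qquad v_i=\sum_sv_{is},\qquad\rho_i=1-e^{-v_i},\qquad\Gamma_{sr}=\sum_iv_{is}v_{ir}\frac{\rho_i}{v_i}.
\end{equation}
In a normalized model we take $q=\one+Q\one$. Then \eqref{eq:scale} says that $\sum_ix_{is}\rho_i=1$ for all $s$, that is, $\Gamma\one=q$.

\begin{lemma}\label{lem:apriori}
In a normalized model, let $w_i\ge0$ satisfy $\sum_iw_i\rho_i\le K$. Then
\[
\E\sum_Cw(C)\big(1-e^{-w(C)}\big)\le(1+kK)\sum_iw_i(\rho_i+w_i).
\]
Consequently, along a sequence, $\sum_Cw(C)^2$ is tight if $\sum_iw_i(\rho_i+w_i)$ is bounded. It tends to zero in probability if that sum tends to zero.
\end{lemma}

\begin{proof}
Put $A=1+kK$ and $\bar u_i=w_i+Av_i$. Then $\pi_i:=1-e^{-\bar u_i}\le A\rho_i+w_ie^{-v_i}$. Since $q_sx_{is}e^{-v_i}\le\rho_i$, we get $\sum_ix_{is}\pi_i\le A+K/q_s$. As $Q_{sr}\le q_r$, it follows that
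\[
\Big(Q\sum_jx_j\pi_j\Big)_s\le A(q_s-1)+kK\le Aq_s,
\qquad\text{so}\qquad
w_i+\sum_j\la x_i,Qx_j\ra\pi_j\le\bar u_i.
\]
Take $h_i=w_i$ and $t=1$. We claim that, in every induced subgraph, $i$ is within distance $l$ of a hit vertex with probability at most $\pi_i$. This follows by induction on $l$: condition on the graph without $i$, and apply Jensen's inequality and the last display. Therefore $\E\,w(S'(1))\le\sum_iw_i\pi_i$, which gives the bound. For the consequences, note that $\sum\min(a_l,a_l^2)\le M$ implies $\sum a_l^2\le M+M^2$.
\end{proof}

\section{Some Results on Configurations}\label{sec:config}

The \emph{field} of $(\bb,\Sigma)\in\mathbb S_d$ is the random non-decreasing function
\[
H(y)=\Sigma y+\sum_lb_l1_{[\xi_l<\la b_l,y\ra]},\qquad y\in\R_+^d.
\]
Suppose the vertices of a graph carry marks $z_i\in\R_+^d$, and let $h_i=\la z_i,\bh\ra$. By Lemma \ref{lem:sellke}, the process $z(S(t))$ has the law of $H(t\bh)$ for the configuration $(z(C))_C$.

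\begin{lemma}\label{lem:field}
\leavevmode
\begin{enumerate}
\item[(a)] If $(\bb^n,\Sigma^n)\to(\bb,\Sigma)$, the fields can be coupled so that $H_n(y)\to H(y)$ in probability for every $y$.
\item[(b)] For $\bh>0$, random configurations $\bb^n$ are tight if and only if $H_n(\bh)$ is tight.
\item[(c)] For $\bh\ge0$, the jumps of $t\mapsto H(t\bh)$ are the vectors $b_l$ with $\la b_l,\bh\ra>0$. Moreover $H(t\bh)/t\to\Sigma\bh$ in probability as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Label the vectors in asymptotically decreasing order of norm, so that $b^n_l\to b_l$, and use the same $\xi_l$. The terms with $|b_l^n|\le\delta$ have total variance $O(\delta)$ and total mean $\sum b^n_l(b^n_l)^Ty+O(\delta)$. Now use the convergence of the Gram matrices and let $\delta\to0$.

(b) Given $\bb^n$, we have $\E|H_n(\bh)|\le C\sum_l|b_l^n|^2$. For the converse, the sum of $|b^n_l|\wedge1$ over the vectors counted in $H_n(\bh)$ has mean at least $c\sum_l(|b^n_l|\wedge1)^2$ and variance at most its mean. Also, a very large vector is counted with probability close to one.

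(c) The jump times are almost surely distinct. The limit follows from dominated convergence applied to the mean.
\end{proof}

Thus the limit of $H_n(t\bh)$, known for every $\bh>0$ and for a dense set of $t$, identifies the limiting configuration and any deterministic dust.

\begin{proposition}\label{prop:merge}
Let $\bb^n$ be finite random configurations with $\bb^n\Longrightarrow(\bb,\Sigma)$, where $\Sigma$ is deterministic. Let $R_n\to R$ be symmetric and non-negative. Assume that $\Sigma=0$ or that $\cM(\bb^n,R_n)$ is tight. Then $\Sigma R$ has spectral radius less than one, and with $G=(I-\Sigma R)^{-1}$,
\[
\cM(\bb^n,R_n)\Longrightarrow\big(G\,\cM(\bb,RG),\ G\Sigma\big).
\]
\end{proposition}

\begin{proof}
By Skorohod's representation we may condition on a convergent sequence $\bb^n$. Passing to a subsequence, we may assume that $H_n(y)\to H(y)$ almost surely for all rational $y$. Fix $\bh>0$ and $0<\eps<t$. By Lemma \ref{lem:sellke}, the field of $\cM(\bb^n,R_n)$ along $t\bh$ is represented by $F_n(t)$, the least solution of $F\ge H_n(t\bh+R_nF)$. This solution satisfies equality.

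Let $F$ be a finite limit point of $F_n(t)$. Choose a rational $y$ with $(t-\eps)\bh+RF<y<t\bh+RF$. Along the subsequence $F_n(t)\ge H_n(y)$ eventually, so
\begin{equation}\label{eq:super}
F\ge H\big((t-\eps)\bh+RF\big)\ge\Sigma\big((t-\eps)\bh+RF\big).
\end{equation}
Suppose $\Sigma R$ has spectral radius at least one. Its non-negative left Perron vector $\ell$ has $\ell\Sigma\ne0$, so \eqref{eq:super} gives $\ell F>\ell F$. Hence $|F_n(t)|\to\infty$, contradicting tightness. So $G$ exists and is non-negative, and $RG$ is symmetric.

Let $S(t)$ be the set \eqref{eq:sellke} for $\G(\bb,RG)$ with rates $\la Gb_l,\bh\ra$, and put
\[
F^*(t)=tG\Sigma\bh+G\,b(S(t)).
\]
This represents the field of the claimed limit along $t\bh$. Since $I+RG\Sigma=G^T$, we have $F^*(t)=H(t\bh+RF^*(t))$.

Moreover $F^*(t)$ is the least solution of $F\ge H(t\bh+RF)$. To see this, let $S$ be the set of vectors counted on the right. Multiplying $(I-\Sigma R)F\ge t\Sigma\bh+b(S)$ by $G$ gives $F\ge tG\Sigma\bh+Gb(S)$. So $S$ is closed under \eqref{eq:sellke} and contains $S(t)$. Hence \eqref{eq:super} yields $\liminf F_n(t)\ge F^*(t-\eps)$.

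For the upper bound, let $y^*=(t+\eps)\bh+RF^*(t+\eps)$ and take a rational $y$ with $y^*-\eps\bh<y<y^*$. For large $n$ we have $t\bh+R_nH_n(y)<y$, so $F_n(t)\le H_n(y)$. Thus $\limsup F_n(t)\le F^*(t+\eps)$. Let $\eps\to0$ and apply Lemma \ref{lem:field}.
\end{proof}

\section{Weak convergence of blocks}\label{sec:blocks}

\subsection{Blocks and their exploration}

\begin{definition}
A sequence $(\bx,Q,q)$ of finite models, with the notation \eqref{eq:v}, is a \emph{block} if:
\begin{enumerate}
\item[(B1)] every $q_s\to\infty$, while $\alpha=q-Q\one$ and $\alpha'=q-\Gamma\one$ are bounded;
\item[(B2)] the graph on types that links $s$ and $r$ when $Q_{sr}+\Gamma_{sr}\to\infty$ is connected.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:network}
Consider a block and fix $K$. Suppose that $\phi,\psi\in[0,K]^k$ satisfy
\[
q_s\phi_s\le(\Gamma\psi)_s+K,\qquad q_s\psi_s\le(Q\phi)_s+K\qquad\text{for all }s.
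\]
Then any two of the $2k$ numbers $\phi_s,\psi_r$ differ by $o(1)$, uniformly in $\phi,\psi$.
\end{lemma}

\begin{proof}
Multiply the inequalities by $\phi_s$ and $\psi_s$ respectively and sum. By (B1) and symmetry,
\[
\sum_{s,r}(Q_{sr}+\Gamma_{sr})(\phi_s-\psi_r)^2=O(1).
\]
So $\phi_s-\psi_r\to0$ whenever $s$ and $r$ are linked. The matrix $\Gamma$ is positive semi-definite with diverging row sums, so $\max_s\Gamma_{ss}\to\infty$. Hence $\phi_s-\psi_s\to0$ for a maximizing $s$, and (B2) completes the proof.
\end{proof}

For the rest of this section we fix a block. We also fix marks $z_i\in\R_+^d$ that have $x_i$ among their coordinates and satisfy
\begin{equation}\label{eq:marks}
\begin{gathered}
\sum_i|z_i|(\rho_i+|z_i|)=O(1),\qquad\max_i|z_i|e^{-v_i}\to0,\\
\sum_i\rho_iz_i\to\gamma,\qquad\sum_{i:v_i\le1}z_iz_i^T\to\Sigma_0.
\end{gathered}
\end{equation}
The coordinates of $\gamma$ that correspond to $x$ equal one, by (B1).

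Next we name finitely many vertices $1,\ldots,J$, with $v_j\to\theta_j<\infty$. Vertex $j$ receives an additional mark converging to $\bar z_j$, and we put $\bar z_j=0$ for $j>J$. Let $\bb^n$ be the configuration of the total marks of the components. For $\bh>0$, take $h_i=\la z_i,\bh\ra$ and set
\[
A_n(t)=\big(z(S(t)),\ (1_{[j\in S(t)]})_{j\le J}\big).
\]

\begin{lemma}\label{lem:named}
Suppose that the finite-dimensional laws of $A_n$ converge to those of $A$, for $t$ outside a countable set. Then $\bb^n$ is tight, and every limit point has the following description in law. A jump $(z,\iota)$ of $A$ contributes $z+\sum_j\iota_j\bar z_j$. Each $j$ whose indicator stays zero contributes $\bar z_j$. The dust $\Sigma$ satisfies $(\Sigma\bh,0)=\lim_{t\to\infty}A(t)/t$.
\end{lemma}

\begin{proof}
By linearity we may take the additional marks to be the unit vectors in $J$ new coordinates. Apply Lemma \ref{lem:field} with the vector $(\bh,0)$. The only limiting vectors that are not jumps of $A$ consist of named vertices that are never reached. We must show that each contains just one.

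Let $\tau_j$ be the time at which $j$ enters $S'$. By (B1), there is a constant $c$ with $\la x_j,Qx_i\ra\le2v_j|x_i|\le ch_i$ for large $n$. Given $S'(T)$, the graph on the remaining vertices has its original law. In this graph, delete $j$ and let $C$ be the component of another named vertex $j'$. Then $j$ is joined to $C$ with probability at most $1-e^{-ch(C)}$, which is the probability that $C$ is hit during $[T,T+c]$. Hence
\[
\PR(j\text{ and }j'\text{ are connected},\ \tau_j>T)\le\PR(T\le\tau_{j'}\le T+c).
\]
Since $\tau_{j'}$ converges in law in $[0,\infty]$, the right side vanishes as $n\to\infty$ and then $T\to\infty$.
\end{proof}

We compute $S(t)$ by a continuous exploration. Its state is $(t,g)\in\R_+\times\R_+^k$, started from zero. Put
\[
\hat u_i=\sum_sv_{is}g_s,\qquad u_i=th_i+\hat u_i,\qquad S=\{i:\xi_i\le u_i\},\qquad F=x(S),
\]
\[
p_s=(QF)_s-q_sg_s,\qquad\eta_s=q_sF_s-(\Gamma g)_s=\sum_iv_{is}\Big(1_S(i)-\frac{\rho_i}{v_i}\hat u_i\Big).
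\]
We raise one of $t,g_1,\ldots,g_k$ at a time, at unit speed, according to a rule that depends only on the past. We raise $g_s$ only while $p_s>0$. Then $p\ge0$ and $S\subset S(t)$ throughout, and $S=S(t)$ whenever $p=0$.

By the symmetry of $Q$ and $\Gamma$,
\begin{equation}\label{eq:balance}
\sum_sp_s=\sum_s\big(\eta_s-\alpha'_sg_s-\alpha_sF_s\big).
\end{equation}
A vertex outside $S$ enters it at rate $du_i$. Therefore the processes $N_i=1_S(i)-u_i\wedge\xi_i$ are orthogonal martingales with brackets $u_i\wedge\xi_i$, and
\begin{equation}\label{eq:doob}
1_S(i)=u_i+N_i-(u_i-\xi_i)_+.
\end{equation}

\subsection{Critical blocks}

\begin{proposition}\label{prop:critical}
Label the vertices by positive integers. Suppose that $v_j\to\theta_j$ for every $j$, that $\lim_{l\to\infty}\limsup_n\max_{i>l}v_i=0$, and that
\[
\sum_iv_i^3\to\beta+\sum_j\theta_j^3<\infty,\qquad\sum_iv_i^2+\la\one,Q\one\ra-2|q|\to\lambda.
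\]
\begin{enumerate}
\item[(a)] If $(\beta,\theta)\in\cI$, then $\bb^n\Longrightarrow(\bb,\Sigma_0)$, where $\bb$ is the critical configuration \textup{(C)}.
\item[(b)] If $(\beta,\theta)\notin\cI$ and $\kappa=\sum_j\theta_j^2-\lambda>0$, then $\bb^n\Longrightarrow(\bb,\Sigma_0+\gamma\gamma^T/\kappa)$. Here $\bb$ consists of the vectors $\sum_{j\in C}(\bar z_j+\theta_j\gamma/\kappa)$, as $C$ runs over the components of the rank-1 graph $\G(\theta,1/\kappa)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $v$ is bounded, \eqref{eq:marks} gives $\max_i|z_i|\to0$. By H\"older's inequality, $\sum_i(v_i^2|z_i|+v_i|z_i|^2)\to0$. Consequently
\[
\sum_iv_iz_i\to\gamma,\qquad\sum_iz_iz_i^T\to\Sigma_0,\qquad\sum_iv_ih_i\to c:=\la\gamma,\bh\ra>0.
\]
Fix $T$ and $Z$. Explore by raising $t$ only when $p=0$. Stop when $\max_sg_s=Z$, or when $t=T$ and $p=0$. Then $u_i\le\bar u_i:=Th_i+Zv_i$. All estimates below are uniform over the exploration. By \eqref{eq:doob} and Doob's inequality, for deterministic $f\ge0$,
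\begin{equation}\label{eq:fluct}
\E\sup\Big|\sum_if_i(1_S(i)-u_i)\Big|\le2\Big(\sum_if_i^2\bar u_i\Big)^{1/2}+\sum_if_i\bar u_i^2.
\end{equation}

\emph{Step 1: reduction to one dimension.} Take $f_i=v_{is}$ in \eqref{eq:fluct}. Since $\sum_iv_{is}v_{ir}=\Gamma_{sr}+O(\sum_iv_i^3)$, we get $\eta_s=O_\PR(1)$. As $p\ge0$, Lemma \ref{lem:network} applies to $(F,g)$. Thus every $F_s$ and $g_s$ equals $y+o_\PR(1)$, where $y=|g|/k$. Now
\[
\sum_sp_s=\sum_iv_i(1_S(i)-u_i)+t\sum_iv_ih_i+\sum_sg_s\Big(\sum_iv_iv_{is}-q_s\Big)-\sum_s\alpha_sF_s,
\]
and the coefficients of $g_s$ and $F_s$ are bounded. Hence
\begin{equation}\label{eq:pending}
\sum_sp_s=ct+\lambda y+\sum_iv_i(1_S(i)-u_i)+o_\PR(1).
\end{equation}
Taking for $f$ the coordinates of $z$ in \eqref{eq:fluct} gives
\begin{equation}\label{eq:zS}
z(S)=t\Sigma_0\bh+y\gamma+o_\PR(1).
\end{equation}

\emph{Step 2: the limit of \eqref{eq:pending}.} Choose $l_n\to\infty$ so slowly that $\sum_{j\le l_n}|v_j^3-\theta_j^3|\to0$. Then $\sum_{i>l_n}v_i^3\to\beta$ and $\max_{i>l_n}v_i\to0$. For fixed $j$ we have $u_j=\theta_jy+o_\PR(1)$. By \eqref{eq:fluct}, the terms $l<j\le l_n$ in \eqref{eq:pending} are negligible as $n\to\infty$ and then $l\to\infty$.

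For constants $a,t'\geq 0$, the sum $\sum_{i>l_n}v_i(av_i+t'h_i-\xi_i)_+$ has mean tending to $\beta a^2/2$ and variance tending to zero. By monotonicity,
\[
\sum_{i>l_n}v_i(u_i-\xi_i)_+=\beta y^2/2+o_\PR(1).
\]

It remains to treat $M_n=\sum_{i>l_n}v_iN_i$. This is still a martingale if the $\xi_j$ with $j\le l_n$ are revealed at time zero. Its jumps tend to zero uniformly. Its bracket is bounded and equals $\beta y+o_\PR(1)$. The processes $t$ and $y$ are Lipschitz.

So $(M_n,t,y,(\xi_j))$ is tight \cite[Theorem VI.4.13]{JS}. In any limit, $M$ is a continuous martingale with bracket $\beta y$, in a filtration in which $(\xi_j)$ is known at time zero. By the Dambis--Dubins--Schwarz theorem \cite[Theorem V.1.7]{RY}, we have $M=\sqrt\beta B(y)$ on an enlarged space, for a Brownian motion $B$ independent of $(\xi_j)$. Therefore, along any convergent sequence of exploration times, the limit points of $\sum_sp_s$ lie between $ct+W(y-)$ and $ct+W(y)$.

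\emph{Step 3: first passage.} In the limit, $W(y)\ge-ct$ throughout the exploration. Also $W(y-)\le-ct$ at limits of times at which $p=0$.

Put $\kappa=\infty$ in case (a). The variance of $W(y)$ is $O(y)$ and $\E W(y)/y\to-\kappa$. So $Y$ is finite and $Y(t)/t\to1/\kappa$ in probability.

The exploration can be stopped by $Z$ only if $Y(cT)\ge Z$, which is unlikely for large $Z$. Otherwise, the value of $y$ that belongs to $S(t)$ has all its limit points in $[Y(ct-),Y(ct)]$. For $t$ outside a countable set this interval is almost surely a single point, and $W$ does not jump there. With \eqref{eq:zS} we conclude that $A_n$ converges to
\[
A(t)=\Big(t\Sigma_0\bh+\gamma Y(ct),\ \big(1_{[\xi_j\le\theta_jY(ct)]}\big)_{j\le J}\Big).
\]
Lemma \ref{lem:named} now gives (a).

In case (b), $W(y)=-\kappa y+\sum_j\theta_j1_{[\xi_j\le\theta_jy]}$. So at continuity points $Y(t)=(t+\theta(\tilde S(t)))/\kappa$, where $\tilde S$ is the set \eqref{eq:sellke} for $\G(\theta,1/\kappa)$ with rates $\theta_j/\kappa$. Apply Lemmas \ref{lem:sellke} and \ref{lem:named}.
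\end{proof}

\subsection{Giant blocks}

\begin{proposition}\label{prop:giant}
If $\sum_iv_i^3\to\infty$, then $\bb^n\Longrightarrow(\bb,\Sigma_0)$, where $\bb$ is the giant configuration \textup{(G)}.
\end{proposition}

\begin{proof}
We may pass to subsequences. Put $\nu_s=\sum_iv_{is}\rho_i^2$. Then $\nu_s=O(q_s)$. Also $\sum_s\nu_s\to\infty$, because $v(1-e^{-v})^2\asymp\min(v,v^3)$.

Fix $t>0$ and a small $\eps>0$. Begin the exploration by raising the first coordinate to $t$, which produces a set $S_0$. Then run three stages, with caps $\sigma=1/8$, $1-\eps$ and $2$. In each stage, raise $g_s$ as long as $p_s>0$ and $g_s<\sigma$.

We shall use the following observation twice.
\begin{itemize}
\item[($\ast$)] Suppose that at the end of a stage $\eta_s\ge-O_\PR(1)$ for all $s$, and that some $g_s$ equals $\sigma$. Then every $g_r\ge\sigma-o_\PR(1)$.
\end{itemize}
This is Lemma \ref{lem:network} with $\phi=(\sigma\one-F)_+$ and $\psi=(\sigma\one-g)_+$. The second hypothesis of that lemma holds because $p_s=0$ whenever $g_s<\sigma$.

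\emph{Step 1: the first stage.} Given $S_0$, the variables $\xi_i'=\xi_i-th_i$ for $i\notin S_0$ are independent and exponential. Put
\[
X_s=\sum_{i\notin S_0}v_{is}\Big(\big(1-\tfrac{\rho_i}4\big)1_S(i)-\frac{\rho_i}{v_i}(\hat u_i\wedge\xi_i')\Big).
\]
The process $e^{-X_s/2}$ is a supermartingale provided that
\[
1-e^{-v_{is}(1-\rho_i/4)/2}\ge\frac{v_{is}\rho_i}{2v_i}.
\]
By concavity it suffices to check this for $v_{is}=v_i=v$. It then reads $v(1-e^{-v})/8\le\log\cosh(v/2)$. This is true because the derivative of the left side is at most $(1-e^{-v})/4$ and that of the right side is at least this.

So $\Xi_s=-\inf X_s$ satisfies $\PR(\Xi_s>a)\le e^{-a/2}$. During the first stage $\hat u_i\le v_i/8$, and therefore
\begin{equation}\label{eq:takeoff}
\eta_s\ge\frac18\sum_{i\in S}v_{is}\rho_i+\frac34\sum_{i\in S_0}v_{is}-\Xi_s.
\end{equation}
Let $\chi_n(t)$ be the indicator that some $g_s$ reaches $1/8$. It is non-decreasing in $t$.

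\emph{Step 2: the case $\chi_n(t)=0$.} Here the first stage ends with $p=0$. Use \eqref{eq:balance}, together with $F_s\le1+\eta_s^+/q_s$ and $\eta_s\ge-\Xi_s$. For large $n$ this gives $\sum_s\eta_s^+\le C(1+\sum_s\Xi_s)$, with $C$ independent of $t$. By \eqref{eq:takeoff},
\begin{equation}\label{eq:small}
\sum_{i\in S}v_i\rho_i+\sum_{i\in S_0}v_i\le C'\Big(1+\sum_s\Xi_s\Big).
\end{equation}
By Lemma \ref{lem:network}, the $g_s$ agree up to $o_\PR(1)$. For $\delta>0$, the sum $\sum_iv_i\rho_i1_{[\xi_i\le\delta v_i]}$ has mean of order $\sum_s\nu_s$ and variance of at most that order. So it tends to infinity in probability, and \eqref{eq:small} forces $g=o_\PR(1)$.

We also claim that
\begin{equation}\label{eq:eventually}
\lim_{t\to\infty}\limsup_{n\to\infty}\PR(\chi_n(t)=0)=0.
\end{equation}
By \eqref{eq:small}, it suffices to show that $\sum_{i\in S_0}v_i$ is large when $t$ is large. We have $h_i\ge c|x_i|$ for some $c>0$. If $\max_i|x_i|$ stays away from zero, a maximizing vertex has $v_i\to\infty$, and it lies in $S_0$ with probability close to one. If $\max_i|x_i|\to0$, then $\sum_i\rho_i1_{[\xi_i\le ct|x_i|]}$ has mean tending to $ckt$ and variance at most its mean.

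\emph{Step 3: the case $\chi_n(t)=1$.} By ($\ast$) and \eqref{eq:takeoff}, with high probability $g\in[1/9,2]^k$ from the end of the first stage on. We claim that, uniformly over this part of the exploration,
\begin{equation}\label{eq:lln}
q_sF_s=\sum_iv_{is}(1-e^{-\hat u_i})+o_\PR(\nu_s)+O_\PR(1).
\end{equation}
By \eqref{eq:doob},
\[
q_sF_s=\sum_{v_i\le1}v_{is}u_i+\sum_{v_i\le1}v_{is}N_i-\sum_{v_i\le1}v_{is}(u_i-\xi_i)_++\sum_{v_i>1}v_{is}1_{[\xi_i\le u_i]}.
\]
The supremum of the martingale has second moment $O(\nu_s+1)$. Regard the last two sums as functions of $g\in[1/9,2]^k$. They are non-decreasing, their variances are $O(\nu_s+1)$, and their means are Lipschitz with constant $O(\nu_s+1)$. Comparison with a fine finite grid shows that they are uniformly within $o_\PR(\nu_s)+O_\PR(1)$ of their means. This gives \eqref{eq:lln} with $u_i$ in place of $\hat u_i$. The difference is at most $t\sum_iv_ie^{-v_i/9}h_i=O(1)$, which proves the claim.

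In particular $F=O_\PR(1)$. We combine \eqref{eq:lln} with the elementary estimate
\begin{equation}\label{eq:concave}
1-e^{-\omega v}-\omega(1-e^{-v})\asymp(1-\omega)(1-e^{-v})^2,\qquad\omega\in[1/9,2],\ v>0.
\end{equation}

In the second stage $\hat u_i/v_i\le1-\eps$, so $\eta_s\ge c_\eps\nu_s-O_\PR(1)$ for some $c_\eps>0$. By \eqref{eq:balance}, with high probability this stage does not end with $p=0$. So some $g_s$ reaches the cap, and ($\ast$) gives $g_r\ge1-\eps-o_\PR(1)$ for all $r$.

For the third stage, put $\omega=1+\eps$. Apply \eqref{eq:concave} at $\max(\hat u_i/v_i,\omega)$ and use the convexity of the maximum. This gives
\[
q_sF_s\le\sum_r\Gamma_{sr}\max(g_r,\omega)-c_\eps\nu_s+O_\PR(1).
\]
So Lemma \ref{lem:network} applies to $(F-\omega\one)_+$ and $(g-\omega\one)_+$. If some $g_s$ reached $1+2\eps$, then all $g_r$ would exceed $\omega$. Then $\sum_s\eta_s\le-c_\eps\sum_s\nu_s+O_\PR(1)$, which contradicts \eqref{eq:balance} and $p\ge0$. Hence the exploration ends with $p=0$.

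As $\eps$ is arbitrary, in both cases the final state satisfies $g=\chi_n(t)\one+o_\PR(1)$.

\emph{Step 4: the marks.} When $\chi_n(t)=1$, with high probability $z(S(t))$ lies between the two sums
\[
\sum_iz_i1_{[\xi_i\le th_i+(1\pm\eps)v_i]}.
\]
By \eqref{eq:marks}, their variances tend to zero and their means are $\gamma+t\Sigma_0\bh+O(\eps)+o(1)$.

When $\chi_n(t)=0$, \eqref{eq:small} shows that the vertices of $S(t)$ with $v_i>1$ have total $v$-weight $O_\PR(1)$. Their total mark is therefore $o_\PR(1)$, by \eqref{eq:marks}. The contribution of the vertices with $v_i\le1$ lies between the sums with thresholds $th_i$ and $th_i+\eps v_i$. It is thus $t\Sigma_0\bh+o_\PR(1)$.

Since $h_j\to0$ for the named vertices, we have shown that
\[
A_n(t)=(t\Sigma_0\bh,0)+\chi_n(t)\big(\gamma,(1_{[\xi_j\le\theta_j]})_{j\le J}\big)+o_\PR(1).
\]
By monotonicity and \eqref{eq:eventually}, every subsequential limit of $\chi_n$ has the form $1_{[t>\tau]}$ with $\tau<\infty$. Lemma \ref{lem:named} completes the proof.
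\end{proof}

\section{Proof of Main Results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}(i)}

We take the model to be normalized, discard the vertices with $x_i=0$, and pass to subsequences freely.

\emph{Step 1: classes of types.} We may assume that all $q_s$, $Q_{sr}$ and $\Gamma_{sr}$ converge in $[0,\infty]$. Let $I_0$ be the set of types with $q_s$ bounded. Link $s$ and $r$ if $Q_{sr}+\Gamma_{sr}\to\infty$. Both matrices have row sums at most $q_s$, so no type in $I_0$ is linked. Let $I_1,\ldots,I_p$ be the connected classes of the remaining types.

Put $v_i^a=\sum_{s\in I_a}v_{is}$. Assign vertex $i$ to a set $V_a$, $0\le a\le p$, for which $v_i^a$ is largest. Then $v_i^a\ge v_i/k$ on $V_a$. Hence, for $s\notin I_a$,
\begin{equation}\label{eq:away}
\sum_{i\in V_a}v_{is}\rho_i\le k\sum_{r\in I_a}\Gamma_{sr}=O(1).
\end{equation}
The same sum is also bounded for $s\in I_0$, since it is at most $q_s$.

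\emph{Step 2: splitting the graph.} For $i\in V_a$, define $x_i',z_i''\in\R_+^k$ as follows. If $a\ge1$ and $s\in I_a$, put $x'_{is}=x_{is}$ and $z''_{is}=0$. Otherwise put $x'_{is}=0$ and $z''_{is}=v_{is}$. With $P=\operatorname{diag}(q)^{-1}$ and $z_i=(x_i',z_i'')\in\R_+^{2k}$, we have
\[
x_i=x_i'+Pz_i'',\qquad|z_i|\le v_i.
\]
By \eqref{eq:away}, $\sum_i|z_i|\rho_i=O(1)$. Since $|z_i|\le v_i$, it follows that $\sum_i|z_i|^2=O(1)$ as well.

Let $Q^\circ$ keep only the entries of $Q$ inside the classes $I_1,\ldots,I_p$. Then
\[
\la x_i,Qx_j\ra=\la x_i',Q^\circ x_j'\ra+\la z_i,R_nz_j\ra,\qquad R_n=\begin{pmatrix}Q-Q^\circ&QP\\PQ&PQP\end{pmatrix}.
\]
The matrices $R_n$ are bounded, so we may assume that $R_n\to R_\infty$.

The first term defines independent graphs $\G_a$ on the disjoint sets $V_a$, and $\G_0$ has no edges. Let $\bb^n$ be the configuration of the marks $z(C)$ of all their components. Then the marks of the components of $\G(\bx,Q)$ have the law of $\cM(\bb^n,R_n)$. By Lemma \ref{lem:apriori}, this sequence is tight.

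\emph{Step 3: each $\G_a$ with $a\ge1$ is a block.} Restrict $\bx$, $Q$ and $q$ to $V_a$ and $I_a$. The quantities \eqref{eq:v} become $v_i^a$, $\rho_i^a=1-e^{-v_i^a}$ and $\Gamma^a$. For $s\in I_a$ we have $1\le\alpha_s=1+\sum_{r\notin I_a}Q_{sr}=O(1)$. Also
\[
0\le\alpha_s'=\sum_{i\notin V_a}v_{is}\rho_i+\sum_{i\in V_a}v_{is}(\rho_i-\rho_i^a)=O(1).
\]
Here we used \eqref{eq:away} and the bound $v_{is}(\rho_i-\rho_i^a)\le v_i^ae^{-v_i^a}|z_i''|\le\rho_i|z_i''|$.

Finally, $(1-e^{-v})/v$ is decreasing. So \eqref{eq:away} gives $\Gamma^a_{sr}\ge\Gamma_{sr}-O(1)$ for $s,r\in I_a$, and (B2) holds.

\emph{Step 4: the limit of a block.} We may assume that $\sum_{V_a}(v_i^a)^3$ either tends to infinity or converges. Rank the vertices of $V_a$ in decreasing order of $|z_i''|e^{-v_i^a}$ in the first case, and of $|z_i''|e^{-v_i^a}+v_i^a$ in the second. We may assume that this quantity converges for each rank.

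Call the vertices with a positive limit \emph{hubs} and label them $1,2,\ldots$. If there are only finitely many, complete the list with dummy vertices of zero weight. We may assume that $v_j^a\to\theta_j<\infty$ and $(0,z_j'')\to\bar z_j$ for each $j$. By Fatou's lemma, $\sum_j|\bar z_j|(|\bar z_j|+\theta_j\wedge1)<\infty$.

Choose $J_n\to\infty$ so slowly that
\[
\sum_{j\le J_n}\big(|v_j^a-\theta_j|+|(0,z_j'')-\bar z_j|\big)\to0.
\]
Delete $z_j''$ from the marks of the first $J_n$ hubs. Along a subsequence the remaining marks satisfy \eqref{eq:marks}, with limits $\gamma^a$ and $\Sigma_0^a$. Now restore $z_j''$ for $j\le J$, as additional marks.

In the first case Proposition \ref{prop:giant} applies. In the second case the quantity that defines $\lambda$ equals
\[
\sum_{V_a}v_i^a(v_i^a-\rho_i^a)-\sum_{s\in I_a}(\alpha_s+\alpha_s').
\]
It is bounded, so we may assume that it converges. If $\beta=0$, its limit is at most $\sum_j\theta_j^2-1$, so that $\kappa\ge1$. Thus Proposition \ref{prop:critical} applies.

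The marks still omitted are those of the hubs $J<j\le J_n$. We have $\rho_j\le\rho^a_j+|z_j''|$, so
\[
\lim_{J\to\infty}\limsup_{n\to\infty}\sum_{J<j\le J_n}|z_j''|(\rho_j+|z_j''|)=0.
\]
By Lemma \ref{lem:apriori}, these marks change the configuration by an amount that is negligible in $\ell^2$. The limits for finite $J$ increase coordinatewise with $J$, and their norms are tight. So they converge in $\ell^2$ as $J\to\infty$. We conclude that the limits in Propositions \ref{prop:critical} and \ref{prop:giant} hold for the full marks, with all the $\bar z_j$ present.

\emph{Step 5: merging.} The part of $\bb^n$ that comes from $V_0$ is deterministic with bounded Gram matrix, so we may assume that it converges.

For each block in case (b) of Proposition \ref{prop:critical}, add one coordinate. Represent its limit by the deterministic configuration $(\bar z_j+\theta_j\gamma^a/\kappa,\ \theta_j)_j$, merged at rate $1/\kappa$ in the new coordinate. In this way
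\[
\bb^n\Longrightarrow\big(\Pi\,\cM(\bb,R_0),\ \Sigma'\big).
\]
Here $\Pi$ is the projection onto the first $2k$ coordinates, $R_0$ is diagonal, and $\Sigma'$ is deterministic. The configuration $\bb$ is a union of independent elementary configurations, one for each non-empty class, so there are at most $k$ of them.

Apply Proposition \ref{prop:merge}, with $G=(I-\Sigma'R_\infty)^{-1}$. The intensities of two successive mergings add. So the marks of the components of $\G(\bx,Q)$ converge to
\[
\big(G\Pi\,\cM(\bb,\ R_0+\Pi^TR_\infty G\Pi),\ G\Sigma'\big).
\]
It remains to apply the convergent linear maps $(x',z'')\mapsto x'+Pz''$. \qed

\subsection{Proof of Theorem \ref{thm:main}(ii)}

We continue along the same subsequence and fix $s$. Merging can only increase $\sum_Cx_s(C)^2$. So there is nothing to prove unless $\sum_ix_{is}^2\to0$ along a further subsequence.

In that case $\sum_ix_{is}|z_i''|\to0$, by the Cauchy--Schwarz inequality. We have $\rho_i\le\rho_i^a+|z_i''|$ on $V_a$ for $a\ge1$, and $\rho_i\le|z_i''|$ on $V_0$. Since $\sum_ix_{is}\rho_i=1$, it follows that
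\[
\sum_{a\ge1}\sum_{i\in V_a}x_{is}\rho_i^a\to1.
\]
The marks deleted in Step 4 contribute nothing to this limit, because $x_{js}\to0$ for every hub. So for some $a$, the image of $\gamma^a$ under the limit of $(x',z'')\mapsto x'+Pz''$ has a positive $s$th coordinate.

The limit of that block either contains a vector that dominates a positive multiple of $\gamma^a$, or has dust at least $\gamma^a(\gamma^a)^T/\kappa$. In both cases the $(s,s)$ entry of the limiting Gram matrix is almost surely positive. \qed

\subsection{Proof of Theorem \ref{thm:main}(iii)}\label{sec:converse}

We first realize each elementary configuration as the limit, without dust, of the component marks of a graph with at most two types.

For (G), take one vertex of weight $(1,0)$ and mark $\gamma$. Add vertices $j\le n$ of weight $(0,\theta_j)$ and mark $\bar z_j$. Let $Q_{12}=1$ and $Q_{11}=Q_{22}=0$. The component marks converge in $\ell^2$, since $\sum_j|\bar z_j|1_{[\xi_j\le\theta_j]}$ has finite mean.

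For (C), take vertices with $v_j=\theta_j$ for $j\le n$, and $n^3$ further vertices with $v_i=(\beta+1/n)^{1/3}/n$. Put
\[
q=\sum_iv_i^2,\qquad x_i=v_i/q,\qquad Q=q+\lambda.
\]
Then $q\to\infty$, and this is a block that satisfies Proposition \ref{prop:critical}(a). Give vertex $i$ the mark $x_i\gamma+\bar z_i1_{[i\le J]}$. For fixed $J$, the component marks converge without dust to (C) with the $\bar z_j$, $j>J$, removed.

The masses $x(C)$ converge to a non-zero limit. By parts (i) and (ii), the scale $m^{(n)}$ of this graph therefore stays in a compact subset of $(0,\infty)$. So the numbers $v_i$ of the normalized model are comparable to the present ones. Lemma \ref{lem:apriori} then shows that the $\ell^2$ norms of the component marks are tight, uniformly in $J$. Hence (C) is almost surely square summable and is the $\ell^2$ limit of its truncations. Letting $J\to\infty$ slowly with $n$ realizes it.

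Now take the disjoint union of these graphs, each with its own coordinates and its own matrix $Q^a$. Give a vertex with weight $x_i$ and mark $z_i$ the new weight $(Lz_i,z_i,x_i)$, and use the matrix $0\oplus R\oplus\bigoplus_aQ^a$. By Proposition \ref{prop:merge} with $\Sigma=0$, the first $k$ coordinates of the component masses converge to $L\,\cM(\bb,R)$. \qed

\subsection{Proof of Theorem \ref{thm:sbm}}

Consider one class, with eigenvector $u$, and put $\tilde u_s=u_s\sqrt{\sigma^s/\sigma^1}\to u_s$. Divide the weights of type $s$ by $\tilde u_s$. The matrix $Q$ becomes
\[
\tilde Q_{sr}=u_su_r\big(K_{sr}/\sigma^1+\Lambda_{sr}\big)+o(1).
\]
Take $q_s=u_s^2/\sigma^1$. A vertex of type $s$ then has $v_i=\tilde u_sw_i^s/\sigma^s$. Hence the sum of $v_i^2$ over type $s$ equals $q_s$, and
\[
\sum_iv_i^3\to\beta_{(a)}+\sum_j\theta_{(a),j}^3.
\]
Since $Ku=u$, we have $\alpha_s\to-u_s(\Lambda u)_s$. Also $0\le\alpha'_s\le\sum_iv_i^3$. The irreducibility of the class gives (B2).

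So the class is a block, and it satisfies Proposition \ref{prop:critical}(a) with $\lambda=\la u,\Lambda u\ra$. With the rescaled weights as marks, $\gamma=\one$ and $\Sigma_0=0$. In the original units, the component masses of the class converge to $\zeta^{\beta_{(a)},\theta_{(a)},\lambda_{(a)}}u$.

Different classes occupy disjoint sets of vertices, and the entries of $Q$ between them converge to those of $\Lambda'$. Proposition \ref{prop:merge} with $\Sigma=0$ finishes the proof. \qed

\end{document}
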